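# Termination of Triangular Polynomial Loops with Variable Multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study termination over $\mathbb R$ of loops whose guard is a Boolean combination of polynomial inequations and whose body simultaneously performs the assignments
$$x_i\leftarrow a_i\cdot x_i+b_i\qquad(1\le i\le d),$$
where $a_i$ and $b_i$ are polynomials in $x_{i+1},\dots,x_d$. Hark, Frohn, and Giesl proved that termination is decidable if all multipliers $a_i$ are constants (*twn-loops*). We prove decidability for arbitrary polynomial multipliers.

Our procedure runs in double exponential time, and in polynomial time for rational coefficients and a fixed number of variables. Even for twn-loops, this improves the known upper bounds 3-EXPTIME and EXPTIME, respectively.

Finally, we show that both remaining restrictions on the update are needed. If one variable may occur quadratically in its own update, or if two variables may depend on each other, then termination becomes $\Pi^1_1$-complete.

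## 1 Introduction

A loop *terminates* if none of its initial states gives rise to an infinite run. We ask for which polynomial loops this property is decidable when the variables range over the reals.

Termination is decidable for linear loops with conjunctive guards [21, 7, 11]. For non-linear updates and arbitrary guards, the strongest result that we know of is due to Hark, Frohn, and Giesl [10]. They decide termination over $\mathbb R$ for *triangular weakly non-linear* loops (twn-loops), and hence for loops that a polynomial change of coordinates brings into this form. In a twn-loop, the update of a variable may multiply that variable only by a constant. This excludes assignments as basic as $x\leftarrow x\cdot y$, and thus the usual loops for powers and factorials.

We remove this restriction. In our *triangular self-linear* loops (tsl-loops, Sect. 2), the multiplier of $x_i$ is any polynomial in the later variables. The method of [10] computes a closed form for the iterated update and derives a formula that describes all witnesses for eventual non-termination. For tsl-loops, no such formula exists in general (Ex. 2.2). Moreover, termination can depend on the convergence of an infinite series (Ex. 2.3).

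We therefore avoid closed forms. In Sect. 3 we arrange that no polynomial changes its sign infinitely often along a run. In Sect. 4 we show that a *single* ratio test, which depends only on the dimension, then decides convergence of every series that we encounter. In Sect. 5 we use this test to eliminate the program variables one at a time. Sect. 6 bounds the running time, and Sect. 7 treats two natural extensions of the class.

Our contributions are the following:

- Termination of tsl-loops over $\mathbb R$ is decidable. For loops with parameters, the set of parameter values that admit an infinite run is semi-algebraic and computable (Thm. 5.4).
- The problem is in 2-EXPTIME. It is in P for rational coefficients and a fixed number of variables (Thm. 6.1).
- A minimal violation of either triangularity or self-linearity makes termination $\Pi^1_1$-complete (Thm. 7.2).

All of these results concern real variables. We do not extend the results of [10] on other rings. Sect. 8 discusses earlier work, and App. A contains the proofs omitted from the main text.

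## 2 Preliminaries

A *loop* $(\varphi,\vec u)$ is a program **while** $\varphi$ **do** $\vec x\leftarrow\vec u$. Here $\vec x=(x_1,\dots,x_d)$ ranges over $\mathbb R^d$, the *update* $\vec u$ is in $\mathbb Q[\vec x]^d$, and the *guard* $\varphi$ is a Boolean combination of polynomial inequations over $\mathbb Q$. Real algebraic coefficients are treated in Sect. 6. The loop is *non-terminating* if there is a $\vec c\in\mathbb R^d$ such that $\varphi(\vec u^{\,n}(\vec c))$ holds for all $n\in\mathbb N$.

**Definition 2.1 (tsl-Loops).** A loop is *triangular* if, after renumbering the variables, each $u_i$ contains only $x_i,\dots,x_d$. It is *self-linear* if each $u_i$ has degree at most 1 in $x_i$. A *tsl-loop* has both properties, i.e.,
$$u_i=a_i\cdot x_i+b_i\quad\text{with }a_i,b_i\in\mathbb Q[x_{i+1},\dots,x_d].$$
We call $a_i$ the *multiplier* of $x_i$. The twn-loops of [10] are the tsl-loops with constant multipliers.

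**Example 2.2.** Let $\mathbf L_e$ be the tsl-loop
$$\textbf{while }(0<x_1<2\land x_2>0)\textbf{ do }(x_1,x_2)\leftarrow(x_2x_1-1,\ x_2+1).$$
If we start in $(c,1)$, then after $n$ steps $x_1=n!\,(c-\sum_{j=1}^n1/j!)$. For $c=e-1$ this value always lies in $(0,2)$. For every other $c$, its absolute value tends to infinity.

So on the line $x_2=1$, the only initial state whose iterates eventually stay in the guard is $(e-1,1)$. The set of all such states therefore cannot be defined over the real field with algebraic coefficients. For twn-loops it always can [10, Sect. 4]. Hence no polynomial automorphism with algebraic coefficients transforms $\mathbf L_e$ into a twn-loop.

**Example 2.3.** Let $\mathbf L_{ser}$ have the guard $x_1>0\land x_2>0\land x_3>0$ and the update
$$(x_1,x_2,x_3,x_4)\leftarrow\big((x_3+x_4)\,x_1-x_2,\ \ x_3x_2,\ \ x_3+1,\ \ x_4\big).$$
For $x_4=0$, each step decreases $x_1/x_2$ by $1/x_3$. In this case the loop stops because the harmonic series diverges. We treat all values of $x_4$ in Ex. 5.2.

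A statement about $n\in\mathbb N$ holds *eventually* if it holds for all large $n$. Sequences only need to be defined eventually, and we identify sequences that agree eventually. We write $f^+(n)=f(n+1)$ and $\Delta f=f^+-f$. An *orbit* of $\vec u$ is a sequence $X$ with $X^+=\vec u(X)$ eventually. By passing to a tail, one sees that a loop is non-terminating iff some orbit satisfies the guard eventually.

For a triangular loop, $\vec u_{\ge i}=(u_i,\dots,u_d)$ is an update of $(x_i,\dots,x_d)$. Each of its orbits extends to an orbit of $\vec u$.

When measuring the *length* of a loop or formula, we write coefficients in binary and exponents in unary. So our upper bounds also apply to dense encodings. A *sign condition* on a finite set of polynomials prescribes one of $<0$, $=0$, $>0$ for each of them. We use three standard results from real algebraic geometry.

- **(R1)** Fix a bound on the number of quantifier blocks. Then a prenex formula over the real field of length $L$ with $M$ variables in total can be converted into an equivalent quantifier-free formula in time $L^{\mathrm{poly}(M)}$ [3, Ch. 14].
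- **(R2)** For rational polynomials in $M$ variables of total length $L$, all satisfiable sign conditions can be listed in time $L^{\mathrm{poly}(M)}$ [3, Ch. 13].
- **(R3)** (Thom's lemma.) If a finite set of univariate real polynomials is closed under differentiation, then each sign condition on it defines the empty set, a point, or an open interval [4, Sect. 2.5].

## 3 Reducing Termination of tsl-Loops to the Non-Negative Case

We first introduce a property of sequences that takes over the role of closed forms.

**Definition 3.1 (Tame Systems).** A sequence $X$ in $\mathbb R^m$ is *tame* if the sign of $p(X(n))$ is eventually constant for every real polynomial $p$. Let $H(X)$ be the set of all sequences $F(X)$, where $F:\mathbb R^m\to\mathbb R$ is semi-algebraic with real coefficients. A tame sequence $X$ is a *tame system of dimension $m$* if $X_i^+\in H(X)$ for all $i$. We allow $m=0$.

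Every tame system has the following properties.

- **(H1)** $H(X)$ is closed under semi-algebraic operations. Every semi-algebraic condition on finitely many of its elements is eventually true or eventually false.
- **(H2)** If $f\in H(X)$, then $f^+\in H(X)$. So $f$ is eventually constant or eventually strictly monotonic.
- **(H3)** Any $m+1$ elements of $H(X)$ eventually satisfy a non-zero polynomial equation over $\mathbb R$.

(H1) and (H2) follow from the definition and quantifier elimination. For (H3), a semi-algebraic image of $\mathbb R^m$ has dimension at most $m$. It therefore lies in a proper algebraic subset of $\mathbb R^{m+1}$ [4, Sect. 2.8].

The next lemma is a discrete version of a classical extension property of Hardy fields (see Sect. 8).

**Lemma 3.2 (Extension).** *Let $X$ be a tame system and let $a,b\in H(X)$ with $a\ge0$ eventually. If $y^+=ay+b$ eventually, then $(y,X)$ is a tame system.*

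**Definition 3.3 (Non-Negativity).** A tsl-loop is *non-negative* if along each of its orbits, all multipliers are eventually non-negative.

For such a loop, Lemma 3.2 shows that every orbit of every $\vec u_{\ge i}$ is a tame system. To obtain non-negativity, we use *chaining* as in [9, 10], i.e., we merge several iterations into one. Two iterations suffice for constant multipliers, but we need $2^d$.

**Theorem 3.4 (Chaining).** *Let $(\varphi,\vec u)$ be a tsl-loop and $N=2^d$. Then*
$$\Big(\bigwedge\nolimits_{0\le j<N}\varphi(\vec u^{\,j}),\ \ \vec u^{\,N}\Big)$$
*is a non-negative tsl-loop. It runs forever on exactly the same initial states as $(\varphi,\vec u)$.*

**Example 3.5.** Let $a_i=1-2\prod_{j>i}\frac{1-x_j}2$ and $b_i=0$. On $\{-1,1\}^d$ this update is a binary counter, and the multiplier of $x_1$ in $\vec u^{\,2^{d-1}}$ is $-1$. So the exponent $d$ in Thm. 3.4 cannot be lowered.

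## 4 Reducing Convergence to Inequations

We measure slow growth with a discrete version of the iterated logarithms.

**Definition 4.1 (Clocks).** For $j\in\mathbb N$, define the sequences $\ell_j$ and $\omega_j$ by
$$\omega_j=\frac1{\ell_0\cdots\ell_{j-1}},\qquad\ell_j(0)=1,\qquad\ell_j^+=\ell_j+\omega_j .$$
In particular, $\omega_0=1$ and $\ell_0(n)=n+1$.

By Lemma 3.2, adjoining $\ell_0,\dots,\ell_k$ to a tame system yields a tame system.

**Lemma 4.2.** *Let $g$ be eventually strictly increasing with $g\to\infty$ and $g^+/g\to1$. If $\Delta\Lambda=\Delta g/g$ eventually, then $\Lambda\sim\log g$. In particular, $\ell_j\to\infty$ and $\ell_{j+1}\sim\log\ell_j$ for all $j$.*

The following lemma is the key to our procedure. It says that a system of bounded dimension cannot diverge arbitrarily slowly. The idea of the proof is that a very slowly diverging sequence allows one to recover all earlier logarithmic scales, and each scale needs a dimension of its own.

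**Lemma 4.3 (Growth Gap).** *Let $X$ be a tame system of dimension $m$ with $\ell_0\in H(X)$, and let $k\ge m$. Then no $f\in H(X)$ satisfies both $f\to\infty$ and $f=O(\ell_k)$.*

Ratio tests against iterated logarithms go back to De Morgan and Bertrand (see [15]). For general series, no test of fixed depth is conclusive. Lemma 4.3 shows that in our setting, depth $m+2$ always is.

**Theorem 4.4 (Complete Ratio Tests).** *Let $X$ be a tame system of dimension $m$ with $\ell_0\in H(X)$, and let $k\ge m+2$. Let $w$ be an eventually positive sequence with $q=w^+/w\in H(X)$. Then:*

*(a) $w\to0$ iff $q\,\ell_k^+<\ell_k$ eventually.*

*(b) $\sum_nw(n)<\infty$ iff $q\,\omega_k<\omega_k^+$ eventually.*

*Each of the two inequations is eventually true or eventually false.*

Note that $w$ itself need not be in $H(X)$. Only its ratio occurs in the tests.

## 5 Reducing Termination of tsl-Loops to the Theory of the Reals

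We first determine when a first-order linear recurrence has a solution that eventually stays between two given sequences. The resulting conditions do not mention the solution.

**Lemma 5.1 (Staying in a Strip).** *Let $X$, $m$, and $k$ be as in Thm. 4.4. Let $a,b\in H(X)$, $r\in H(X)\cup\{-\infty\}$, and $s\in H(X)\cup\{+\infty\}$, where $a>0$ and $r<s$ eventually. For finite $r$ and $s$, respectively, put*
$$\rho=r^+-ar-b,\qquad\tau=s^+-as-b .$$
*There is a sequence $y$ with $y^+=ay+b$ and $r<y<s$ eventually iff the following conditions hold eventually:*
$$
\begin{array}{lll}
\text{(S1)}&\rho\le0\ \lor\ \rho^+\omega_k<a^+\rho\,\omega_k^+&\text{if }r\text{ is finite,}\\[2pt]
\text{(S2)}&\tau\ge0\ \lor\ \tau^+\omega_k>a^+\tau\,\omega_k^+&\text{if }s\text{ is finite,}\\[2pt]
\text{(S3)}&\rho>0>\tau\ \lor\ (s^+-r^+)\,\ell_k^+\ge a\,(s-r)\,\ell_k\quad&\text{if both are finite.}
\end{array}
$$

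**Example 5.2.** In $\mathbf L_{ser}$, fix an orbit of $(x_2,x_3,x_4)$ with $x_2,x_3>0$. For $x_1$ we have $a=x_3+x_4$, $b=-x_2$, $r=0$, and $s=+\infty$. Thus $\rho=x_2>0$, and (S1) becomes
$$1+\frac{1+x_4}{x_3}\ >\ \frac{\omega_k}{\omega_k^+}=\prod_{j=1}^k(1+\omega_j)=1+\frac1{\ell_0}+\frac{1+o(1)}{\ell_0\ell_1}.$$
Since $x_3=\ell_0+O(1)$, this holds eventually iff $x_4>0$. So $\mathbf L_{ser}$ has an infinite run exactly for the positive values of $x_4$.

To iterate this argument, we allow formulas to mention the clocks through fresh variables $t_0,t_1,\dots$. An orbit $X$ of $\vec u_{\ge i}$ *satisfies* a formula $\psi(x_i,\dots,x_d,t_0,\dots,t_k)$ if $\psi(X,\ell_0,\dots,\ell_k)$ holds eventually.

Given a quantifier-free $\psi$, we now construct a formula $\mathrm{elim}_i(\psi)$ without $x_i$. Let
$$k'=k+d-i+3,\qquad z=(x_{i+1},\dots,x_d,t_0,\dots,t_{k'}).$$
Let $U(z)$ be the successor of $z$, obtained by applying $\vec u_{\ge i+1}$ and $t_j\leftarrow t_j+1/(t_0\cdots t_{j-1})$.

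Close the set of polynomials in $\psi$ under $\partial/\partial x_i$. Let $\Theta$ be the set of satisfiable sign conditions on this set that imply $\psi$. Then $\psi$ is equivalent to $\bigvee\Theta$. By (R3), for each $\theta\in\Theta$ the set
$$I_\theta(z)=\{y\in\mathbb R\mid\theta(y,z)\}$$
is empty, a point, or an open interval.

Let $\chi_\theta(z)$ state that $t_j\ge1$ for all $j$ and that one of the following holds.

- **(α)** We have $a_i(z)=0$ or $I_\theta(z)$ is a point. Moreover, some $y\in I_\theta(z)$ satisfies $a_i(z)\,y+b_i(z)\in I_\theta(U(z))$.
- **(β)** We have $a_i(z)>0$. The sets $I_\theta(z)$, $I_\theta(U(z))$, and $I_\theta(U^2(z))$ are non-empty open intervals that are bounded on the same sides. Conditions (S1)–(S3) hold with $k'$ in place of $k$.

In (β), the three intervals provide the values of $(r,s)$, $(r^+,s^+)$, and $(r^{++},s^{++})$. The values of $a=a_i$, $b=b_i$, the clocks, and their successors are read off from $z$ and $U(z)$.

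Each $\chi_\theta$ is a first-order formula over the real field. We define $\mathrm{elim}_i(\psi)$ to be the disjunction of quantifier-free equivalents of the $\chi_\theta$ for $\theta\in\Theta$.

**Theorem 5.3 (Eliminating a Variable).** *Let $\vec u$ be the update of a non-negative tsl-loop and let $X$ be an orbit of $\vec u_{\ge i+1}$. Then $X$ satisfies $\mathrm{elim}_i(\psi)$ iff there is a sequence $y$ such that $(y,X)$ is an orbit of $\vec u_{\ge i}$ that satisfies $\psi$.*

We call $x_j$ a *parameter* if $u_j=x_j$. Parameters can always be placed last in the variable order. We can now prove our main result.

**Theorem 5.4 (Deciding Termination).** *Termination of tsl-loops over $\mathbb R$ is decidable.*

*More generally, let $x_{p+1},\dots,x_d$ be parameters of a tsl-loop. Then one can compute a quantifier-free formula over $\mathbb Q$ that holds for $\vec c\in\mathbb R^{d-p}$ iff the loop has an infinite run with $(x_{p+1},\dots,x_d)=\vec c$.*

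*Proof.* By Thm. 3.4, we may assume that the loop is non-negative. Regard its guard $\varphi$ as a formula with $k=0$, and compute
$$\psi=\mathrm{elim}_p(\cdots\mathrm{elim}_1(\varphi)\cdots).$$
By Thm. 5.3, an infinite run with parameter values $\vec c$ exists iff $\psi(\vec c,\ell_0,\dots,\ell_K)$ holds eventually, where $t_K$ is the last clock variable.

Write each polynomial of $\psi$ as $\sum_\nu\alpha_\nu(x_{p+1},\dots,x_d)\,t_0^{\nu_0}\cdots t_K^{\nu_K}$. By Lemma 4.2, all clocks tend to infinity and $\ell_j$ dominates every power of $\ell_{j+1}$. So the eventual sign of this polynomial is the sign of the non-zero $\alpha_\nu(\vec c)$ with the lexicographically largest $\nu$. It is $0$ if all $\alpha_\nu(\vec c)$ vanish.

We replace each atom of $\psi$ by this case distinction, as is done for closed forms in [10, Sect. 4]. This yields the desired formula. For $p=d$ it has no variables, and evaluating it decides termination. ∎

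Alg. 1 summarizes the procedure.

> **Algorithm 1: Deciding Termination**
>
> **Input:** a tsl-loop $(\varphi,\vec u)$
>
> 1. Replace $(\varphi,\vec u)$ by the chained loop of Thm. 3.4.
> 2. For $i=1,\dots,d$, set $\varphi\leftarrow\mathrm{elim}_i(\varphi)$.
> 3. Replace each polynomial in $\varphi$ by its lexicographically leading coefficient.
> 4. Return "non-terminating" if $\varphi$ is true, and "terminating" otherwise.

The proof of Thm. 5.4 uses only that $a_i$ and $b_i$ are semi-algebraic functions of $x_{i+1},\dots,x_d$, given by formulas over $\mathbb Q$. So decidability extends to updates in which the later variables are subject to division, roots, and case distinctions.

## 6 Complexity of Deciding Termination

Each elimination step adds only $O(d)$ clocks. So all formulas in Alg. 1 have $O(d^2)$ variables, and (R1) and (R2) give the following bounds.

**Theorem 6.1 (Membership in 2-EXPTIME).** *For a tsl-loop of length $L$ with $d$ variables, Alg. 1 runs in time $L^{(2d)^{O(d)}}$. Hence termination of tsl-loops over $\mathbb R$*

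*(a) is in 2-EXPTIME, even if the loop has real algebraic coefficients;*

*(b) is in P if $d$ is fixed and the coefficients are rational.*

The corresponding bounds for twn-loops in [10, Sect. 7.2] are 3-EXPTIME and EXPTIME. The problem is $\forall\mathbb R$-hard, since this already holds for loops with the identity as their update [10, Sect. 7.1].

## 7 Undecidability Beyond tsl-Loops

We now show that a single quadratic self-dependence lets the initial state encode infinitely many natural numbers, which the loop then reads one after the other.

Let $\gamma(g_1,\dots,g_m)$ be a Boolean combination of atoms $\lambda\ge0$, where each $\lambda$ has integer coefficients and degree at most 1. Call a sequence in $\mathbb N$ *$\gamma$-good* if every $m$ consecutive entries satisfy $\gamma$. Let $\tilde\gamma$ result from $\gamma$ by replacing each atom $\lambda\ge0$ by $\lambda+\frac12>0$.

The loop $\mathbf L_\gamma$ has the variables $r_m,\dots,r_0,z,v$, the guard
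$$v\ge5\ \land\ 0<z<1\ \land\ \tilde\gamma(r_m,\dots,r_1),$$
and the update
$$
\begin{aligned}
r_j&\leftarrow(1-z)\,r_j+z\,r_{j-1}\quad(1\le j\le m),&\qquad z&\leftarrow v\,z\,(1-z),\\
r_0&\leftarrow(1-z)(r_0+1),&v&\leftarrow2v .
\end{aligned}
$$
This loop is triangular, and only $z$ violates self-linearity.

In an infinite run, $z$ is always close to $0$ or $1$, so it produces a stream of approximate bits. The variable $r_0$ counts consecutive zeros, and each one shifts this count into the registers $r_1,\dots,r_m$. Since $v$ doubles in every step, the rounding errors are summable.

**Lemma 7.1.** *$\mathbf L_\gamma$ is non-terminating over $\mathbb R$ iff there is a $\gamma$-good sequence.*

Good sequences can encode the infinite branches of a decidable tree. This yields the following theorem.

**Theorem 7.2 ($\Pi^1_1$-Completeness).** *Termination over $\mathbb R$ is $\Pi^1_1$-complete for each of the following classes, even for linear guards and updates of degree at most 3:*

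*(a) triangular loops in which one variable has degree 2 in its own update and all others have degree at most 1 in their own updates;*

*(b) self-linear loops in which the only cyclic dependency is between two variables.*

In particular, neither termination nor non-termination is semi-decidable for these classes.

## 8 Conclusion and Related Work

We proved that termination over $\mathbb R$ is decidable in double exponential time for all triangular loops in which each variable occurs at most linearly in its own update. We also showed that neither condition can be dropped.

Three questions remain open. The first is the exact complexity between $\forall\mathbb R$ and 2-EXPTIME. The second is whether self-linearity can be weakened to monotonicity of $u_i$ in $x_i$. The third is whether non-termination of tsl-loops over $\mathbb Z$ or $\mathbb Q$ is semi-decidable, as it is for twn-loops.

### Related Work

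The closest work is [10], which builds on [9]. From these papers we take chaining and the final comparison of leading coefficients. Passing to eventual non-termination is standard [21, 7]. Our elimination procedure replaces the closed forms on which [9, 10] rely.

For linear loops with conjunctive guards, termination is decidable over $\mathbb R$ [21], $\mathbb Q$ [7], and $\mathbb Z$ [11]. Recently, Karimov, Ouaknine, and Worrell [13] proved decidability over $\mathbb R$ for non-deterministic linear constraint loops. Xia and Zhang [22] treat linear updates with polynomial guards under an additional assumption. These results are incomparable with ours, as they allow non-triangular updates but no non-linear ones.

Loops with hypergeometric solutions have been studied for invariant generation [12]. Triangular systems of first-order linear recurrences also underlie Karr's summation theory [14]. These works concern algebraic identities, whereas termination depends on inequations and on all initial values.

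The ideas behind Sect. 3 and 4 come from asymptotic analysis. Ordered fields of sequences were studied by Boshernitzan [5], and we claim no novelty for Lemma 3.2. Lemma 4.3 is a discrete counterpart of Rosenlicht's analysis of Hardy fields of finite rank [20]. Aschenbrenner, van den Dries, and van der Hoeven [2] decide the solvability of algebraic *differential* equations and inequations in Hardy fields, and they also obtain semi-algebraic parameter sets. Their theory does not include the shift operator, and our proofs do not use it.

Undecidability was known for multi-path polynomial programs [6] and for general systems of difference equations over real sequences [18]. In contrast, the loops of Thm. 7.2 are deterministic and have a single path. For compact guards, termination is equivalent to the existence of a polynomial ranking function [17] and is therefore semi-decidable. Our reduction combines the classical symbolic dynamics of the logistic map [8] with the known link between unbounded non-determinism and $\Pi^1_1$ [1].

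## Appendix A: Proofs

### A.1 Proof of Lemma 3.2

We first show that $y-r$ has eventually constant sign for each $r\in H(X)$. Put $c=ar+b-r^+\in H(X)$. Then
$$(y-r)^+=a\,(y-r)+c .$$
Consider only indices beyond which this equation holds and $a$ and $c$ have constant signs. If $a=0$, then $(y-r)^+=c$ and we are done. So let $a>0$.

- If $c=0$, the sign of $y-r$ never changes.
- If $c>0$, then either $y-r$ is always negative, or it is non-negative at some index and positive at all later ones.
- The case $c<0$ is symmetric.

Now let $p(y,\vec x)$ be a real polynomial. By (H1), the univariate polynomial $p(\cdot,X(n))$ is either eventually zero or eventually has a fixed number of distinct real roots. In the first case there is nothing to show.

In the second case, the roots in increasing order form sequences $r_1<\dots<r_\nu$ in $H(X)$. By (H1), the sign of $p(\cdot,X(n))$ on each of the $\nu+1$ complementary intervals is eventually constant. The position of $y$ relative to the $r_j$ is also eventually constant, as shown above. Hence so is the sign of $p(y,X)$.

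Finally, $y^+=ay+b\in H(y,X)$. ∎

### A.2 Proof of Theorem 3.4

The claim about infinite runs is immediate. By induction on $M$, the update $\vec u^{\,M}$ is tsl, and its multiplier of $x_i$ is
$$A_i^{(M)}=\prod\nolimits_{0\le j<M}a_i(\vec u^{\,j}).$$
Let $X$ be an orbit of $\vec u$ and let $N_i=2^{d+1-i}$. We show by downward induction on $i$ that
$$Y_i(n)=(X_i,\dots,X_d)(N_i\,n)$$
is a tame system and that, for $i\le d$, the multiplier $A_i^{(N_i)}$ is eventually non-negative along it. The case $i=d+1$ is trivial.

Let $i\le d$ and $A=A_i^{(N_{i+1})}$. This polynomial contains only $x_{i+1},\dots,x_d$, so its sign along $Y_{i+1}$ is eventually constant. As $N_i=2N_{i+1}$, we eventually have
$$A_i^{(N_i)}(Y_{i+1}(2n))=A(Y_{i+1}(2n))\cdot A(Y_{i+1}(2n+1))\ge0 .$$
The subsequence $n\mapsto Y_{i+1}(2n)$ is tame and is an orbit of a polynomial map, so it is a tame system. By Lemma 3.2, $Y_i$ is a tame system too.

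Every orbit of $\vec u^{\,N}$ eventually has the form $n\mapsto X(Nn)$ for an orbit $X$ of $\vec u$. The value $A_i^{(N)}(X(Nn))$ is a product of $N/N_i$ consecutive values of $A_i^{(N_i)}$ along $Y_i$. So it is eventually non-negative. ∎

### A.3 Proof of Lemma 4.2

We have $\Delta\log g=\log(1+\Delta g/g)\sim\Delta g/g=\Delta\Lambda$. These terms are eventually positive and $\log g\to\infty$. So $\Lambda\sim\log g$ by the Stolz–Cesàro theorem.

For the clocks, we use induction on $j$. If $\ell_j\to\infty$, then $0<\Delta\ell_j\le1$ implies $\ell_j^+/\ell_j\to1$. Since $\Delta\ell_{j+1}=\Delta\ell_j/\ell_j$, we get $\ell_{j+1}\sim\log\ell_j\to\infty$. ∎

### A.4 Proof of Lemma 4.3

Assume that $f\in H(X)$ satisfies $f\to\infty$ and $f=O(\ell_k)$. Then $f=O(\ell_m)$, and $\Delta f>0$ eventually by (H2).

We construct sequences $g_0,\dots,g_{m-1}\in H(X)$ that tend to $+\infty$ and satisfy
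$$\log g_j=\Theta(\log\ell_j).\tag{1}$$
Take $g_0=\ell_0$. Suppose that $g=g_j$ has been constructed, where $j\le m-2$.

By (H2), $g$ is eventually strictly increasing and $g^+/g$ has a limit in $[1,\infty]$. A limit greater than 1 would force exponential growth, whereas (1) bounds $g$ by a polynomial in $n$. So $g^+/g\to1$.

Choose $\Lambda$ with $\Delta\Lambda=\Delta g/g$ eventually. By Lemma 3.2, $(\Lambda,X)$ is a tame system. By Lemma 4.2 and (1),
$$\Lambda\sim\log g=\Theta(\ell_{j+1}),\qquad\Lambda^+\sim\Lambda .$$
Define
$$g_{j+1}=\frac{\Delta\Lambda}{\Delta f}=\frac{\Delta g}{g\,\Delta f}\in H(X).$$
We claim that eventually
$$\sqrt\Lambda<g_{j+1}<\Lambda\Lambda^+.\tag{2}$$
By (H1) for $(\Lambda,X)$, each of these two inequations is eventually true or eventually false. We rule out the latter.

- Suppose that $g_{j+1}\ge\Lambda\Lambda^+$ eventually. Then $\Delta f\le\Delta\Lambda/(\Lambda\Lambda^+)=-\Delta(1/\Lambda)$. So $f$ is bounded above, a contradiction.
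- Suppose that $g_{j+1}\le\sqrt\Lambda$ eventually. Then $\Delta f\ge\Delta\Lambda/\sqrt\Lambda\ge\Delta\sqrt\Lambda$, so $f\ge\sqrt\Lambda-O(1)$. But $j+2\le m$ gives $f=O(\ell_{j+2})=O(\log\Lambda)$, a contradiction.

Now (2) yields $\log g_{j+1}=\Theta(\log\Lambda)=\Theta(\log\ell_{j+1})$. This completes the construction.

Put $g_m=f$. The $m+1$ sequences $g_0,\dots,g_m\in H(X)$ all tend to infinity. By (1), $f=O(\ell_m)$, and Lemma 4.2, they satisfy $\log g_{j+1}=o(\log g_j)$ for all $j<m$.

Hence every non-zero real polynomial in $g_0,\dots,g_m$ is asymptotic to its lexicographically leading term. In particular, it is eventually non-zero. This contradicts (H3). ∎

### A.5 Proof of Theorem 4.4

Both inequations compare elements of $H(X,\ell_0,\dots,\ell_k)$. So each is eventually true or eventually false by (H1).

Choose $W$ with $\Delta W=w$ eventually. By Lemma 3.2, $(w,X)$ and $(W,w,X)$ are tame systems. Their dimensions are at most $m+2\le k$, so Lemma 4.3 applies to both.

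(a) If $q\ell_k^+<\ell_k$ eventually, then $w\ell_k$ is eventually decreasing. Hence $w=O(1/\ell_k)$ and $w\to0$.

Otherwise, $w\ell_k$ is eventually non-decreasing, so $1/w=O(\ell_k)$. By Lemma 4.3, $1/w$ does not tend to infinity, i.e., $w\not\to0$.

(b) If $q\omega_k<\omega_k^+$ eventually, then $w/\omega_k$ is eventually decreasing. So $w=O(\omega_k)$, and summation gives $W=O(\ell_k)$. By Lemma 4.3, the eventually increasing sequence $W$ does not tend to infinity. Thus $\sum w$ converges.

Otherwise, $w/\omega_k$ is eventually non-decreasing, so $w\ge c\,\omega_k$ eventually for some $c>0$. As $\omega_k=\Delta\ell_k$ and $\ell_k\to\infty$, the series diverges. ∎

### A.6 Proof of Lemma 5.1

Starting at an index beyond which $a>0$, choose a solution $y_0$ of $y^+=ay+b$ and a positive solution $h$ of $h^+=ah$. Up to eventual equality, the solutions of $y^+=ay+b$ are exactly the sequences $y_0+Ch$ with $C\in\mathbb R$. Put
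$$R=\frac{r-y_0}h,\qquad S=\frac{s-y_0}h ,$$
where $R=-\infty$ if $r=-\infty$ and $S=+\infty$ if $s=+\infty$. The required solution exists iff there is a $C\in\mathbb R$ with $R<C<S$ eventually.

For finite endpoints, a direct computation gives
$$\Delta R=\rho/h^+,\qquad\Delta S=\tau/h^+ .$$
As $\rho,\tau\in H(X)$, each of $R$ and $S$ is eventually constant or eventually strictly monotonic. So they have limits $R_\infty\le S_\infty$ in $[-\infty,+\infty]$.

We claim that a suitable $C$ exists iff all of the following hold:

1. $R_\infty<+\infty$.
2. $S_\infty>-\infty$.
3. $R_\infty<S_\infty$, or both endpoints are finite and $\rho>0>\tau$ eventually.

If $C$ exists, then $R_\infty\le C\le S_\infty$, which gives 1 and 2. If moreover $R_\infty=S_\infty$, then $R$ approaches $C$ strictly from below and $S$ approaches $C$ strictly from above. So $\rho>0>\tau$ eventually, which gives 3.

Conversely, assume 1–3. If $R_\infty<S_\infty$, take any $C$ strictly between them. Otherwise the common limit is finite, $R$ is strictly increasing, and $S$ is strictly decreasing. Then the common limit is a suitable $C$.

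It remains to translate the three conditions using Thm. 4.4. By (H1), every atom in (S1)–(S3) is eventually true or eventually false.

*Condition 1* is automatic if $r=-\infty$ or if $\rho\le0$ eventually. If $\rho>0$ eventually, it says that $\sum w$ converges for $w=\rho/h^+$. Here $w^+/w=\rho^+/(a^+\rho)\in H(X)$. So by Thm. 4.4 (b), condition 1 is (S1).

*Condition 2* is automatic if $s=+\infty$ or if $\tau\ge0$ eventually. Otherwise we apply Thm. 4.4 (b) to $w=-\tau/h^+$, whose ratio is $\tau^+/(a^+\tau)$. Multiplying by $a^+\tau<0$ reverses the inequation, and we obtain (S2).

*Condition 3* follows from 1 and 2 if an endpoint is infinite. Otherwise, given 1 and 2, we have $R_\infty<S_\infty$ iff $w=S-R=(s-r)/h$ does not tend to $0$. Here
$$\frac{w^+}w=\frac{s^+-r^+}{a\,(s-r)}\in H(X).$$
So by Thm. 4.4 (a), condition 3 is (S3). ∎

### A.7 Proof of Theorem 5.3

By non-negativity and Lemma 3.2, $Z=(X,\ell_0,\dots,\ell_k)$ is a tame system. Its dimension is $m=d-i+k+1$, so $k'=m+2$. The sequence $Z'=(X,\ell_0,\dots,\ell_{k'})$ is also a tame system, and it is an orbit of $U$.

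Put $a=a_i(X)$ and $b=b_i(X)$. Then $a$ is eventually zero or eventually positive.

For every solution $y$ of $y^+=ay+b$, the system $(y,Z)$ is tame by Lemma 3.2. So $\psi(y,Z)$ holds eventually iff one fixed $\theta\in\Theta$ holds eventually. Similarly, $\mathrm{elim}_i(\psi)$ holds eventually along $Z'$ iff one fixed $\chi_\theta$ does. It therefore suffices to show the following for each $\theta\in\Theta$, where $I=I_\theta(Z')$:

$$\text{Some solution }y\text{ lies in }I\text{ eventually}\iff\chi_\theta(Z')\text{ holds eventually.}$$

The formula $\theta$ does not contain $t_{k+1},\dots,t_{k'}$, so $I$ depends only on $Z$. By (H1) and (R3), $I$ is eventually empty, eventually a point, or eventually an open interval that is bounded on fixed sides. Its finite endpoints belong to $H(Z)$.

If $I$ is eventually empty, both sides are false. Otherwise, there are three cases.

- **$a=0$ eventually.** Then (β) fails. The only solution is given by $y^+=b$. It lies in $I$ eventually iff $b\in I^+$ eventually, which is (α).
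- **$a>0$ and $I=\{r\}$ eventually.** Then (β) fails. The only candidate is $y=r$. It is a solution iff $ar+b=r^+$ eventually, which is (α).
- **$a>0$ and $I=(r,s)$ eventually.** Then (α) fails. By Lemma 5.1 for $Z$ and $k'=m+2$, a suitable solution exists iff (β) holds eventually. ∎

### A.8 Proof of Theorem 6.1

Let $N=2^d$. All polynomials of the chained loop have degree at most $L^{O(N)}$ and hence at most $L^{O(dN)}$ monomials. Each composition with $\vec u$ multiplies the bit length of the coefficients by at most $L^{O(1)}$. So the chained loop can be computed in time $L_0=L^{2^{O(d)}}$.

The largest clock index is $\sum_{i=1}^d(d-i+3)=O(d^2)$. Consider one elimination step, where $\psi$ and the chained update have length at most $L'$.

Closing the polynomials under $\partial/\partial x_i$ takes polynomial time. By (R2), $\Theta$ can be listed in time $(L')^{\mathrm{poly}(d)}$.

To write down $\chi_\theta$, we introduce quantified variables for $U(z)$ and $U^2(z)$, and clear the positive denominators in their defining equations and in (S1)–(S3). Everything else in (α) and (β) is expressed by a fixed formula scheme with a constant number of quantified variables and a constant number of copies of $\theta$, $a_i$, and $b_i$.

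Thus $\chi_\theta$ has length polynomial in $L'$ and $d$. It has $O(d^2)$ variables, and its prenex form has a bounded number of quantifier blocks. Applying (R1) to each $\chi_\theta$ separately computes $\mathrm{elim}_i(\psi)$ in time $(L')^{\mathrm{poly}(d)}$.

Hence the $d$ elimination steps take time
$$L_0^{\,\mathrm{poly}(d)^d}=L^{(2d)^{O(d)}}.$$
The final evaluation is polynomial in the length of the resulting formula. This proves (b). Since $d\le L$, it also proves (a) for rational coefficients.

Now let the loop have real algebraic coefficients, each given by an integer polynomial and a rational isolating interval. Replace each of them by a fresh parameter, and add its defining conditions to the guard. The result is a tsl-loop of polynomial length with rational coefficients, and it terminates iff the original loop does. This proves (a) in general. ∎

### A.9 Proof of Lemma 7.1

Let $\|\cdot\|$ be the maximum norm. Since the atoms of $\gamma$ are linear with integer coefficients, there is an $\varepsilon>0$ such that $\tilde\gamma(\vec g\,')$ is equivalent to $\gamma(\vec g)$ whenever $\vec g\in\mathbb Z^m$ and $\|\vec g\,'-\vec g\|<\varepsilon$.

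Write the update of $\vec r=(r_m,\dots,r_0)$ as
$$F_z(\vec r)=(1-z)\,F_0(\vec r)+z\,F_1(\vec r).$$
Here $F_0$ increments $r_0$, whereas $F_1$ shifts each $r_{j-1}$ into $r_j$ and resets $r_0$ to $0$. Both maps are 1-Lipschitz. For $z\in[0,1]$ and $\beta\in\{0,1\}$ we have
$$\|F_z(\vec r)\|\le\|\vec r\|+1,\qquad\|F_z(\vec r)-F_\beta(\vec r)\|\le|z-\beta|\,(2\|\vec r\|+1).$$

*Error bound.* Consider the iterates of any state such that $v(0)\ge5$ and $0<z(n)<1$ for all $n$. Let $\beta(n)=1$ if $z(n)>\frac12$, and $\beta(n)=0$ otherwise. From $v(n)z(n)(1-z(n))<1$ we get $|z(n)-\beta(n)|<2/v(n)$.

For $N\in\mathbb N$, define the *ideal registers* by $\hat r(N)=\vec r(N)$ and $\hat r(n+1)=F_{\beta(n)}(\hat r(n))$. By induction, for all $n\ge N$,
$$\|\vec r(n)-\hat r(n)\|\le E_N:=\sum_{j\ge N}\frac{2\,(2\|\vec r(0)\|+2j+1)}{2^j\,v(0)}.\tag{3}$$

*From a run to a good sequence.* Take an infinite run. Then $\beta$ contains infinitely many ones. Otherwise, we would eventually have $0<z\le\frac12$ and hence $z^+\ge\frac52z$, which is impossible.

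Choose $N$ with $E_N<\varepsilon$. Let $G_0,G_1,\dots$ be the numbers of zeros between consecutive ones of $\beta$ at indices $\ge N$. After $m+1$ such ones, $(\hat r_m,\dots,\hat r_1)$ equals $(G_0,\dots,G_{m-1})$. Each further one advances this window by one position. By (3) and the guard, every window satisfies $\gamma$. So $G$ is $\gamma$-good.

*From a good sequence to a run.* Let $G$ be $\gamma$-good. Put
$$\vec r(0)=(G_0,\dots,G_{m-1},0),\qquad\beta=0^{G_m}\,1\,0^{G_{m+1}}\,1\cdots,$$
and choose $v(0)\ge5$ so large that $E_0<\varepsilon$.

For $v\ge5$, there are closed intervals $J_0(v)\subseteq[0,\frac12)$ and $J_1(v)\subseteq(\frac12,1]$ that $z\mapsto vz(1-z)$ maps onto $[0,1]$. So the sets
$$\{z(0)\mid z(j)\in J_{\beta(j)}(v(j))\text{ for all }j\le n\}$$
are non-empty, compact, and decreasing in $n$. Choose $z(0)$ in their intersection.

If $z(n)\in\{0,1\}$ for some $n$, then $z$ is $0$ at all later indices. This is impossible, as $\beta$ contains infinitely many ones. Hence $0<z(n)<1$ for all $n$, and $\beta$ is the bit sequence of $z$.

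For $N=0$, the ideal registers $(\hat r_m,\dots,\hat r_1)$ always hold a window of $G$. By (3), the guard holds forever. ∎

### A.10 Proof of Theorem 7.2

*Membership.* Non-termination states that there is a real vector all of whose iterates satisfy the guard. This is an arithmetical property of a rapidly converging rational approximation of that vector. So non-termination is in $\Sigma^1_1$ and termination is in $\Pi^1_1$.

*Hardness for (a).* We use Kleene's normal form [19, Ch. 16]. For every $\Sigma^1_1$ set $A\subseteq\mathbb N$, there is a uniformly decidable family of trees $T_e\subseteq\mathbb N^{<\mathbb N}$ such that $e\in A$ iff $T_e$ has an infinite branch. By Lemma 7.1, it suffices to compute from $e$ a formula $\gamma$ that has a good sequence iff $T_e$ has an infinite branch.

From $e$, compute a deterministic counter machine [16] with the following behavior. When started with $\mu$ and $\nu$ in its first two counters and $0$ in all others, it reaches its accepting state iff $\mu$ and $\nu$ encode nodes of $T_e$ and $\nu$ is a child of $\mu$. The accepting state has no outgoing instruction.

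An *extended configuration* consists of the number of a control state, the counter values, a stored number $\nu$, and a fuel value $f$. It is a vector in $\mathbb N^{p-1}$ for a suitable $p$. Let $\delta(\vec c,\vec c\,')$ state that one of the following holds.

- **Step.** The machine performs one step, $\nu'=\nu$, and $f'<f$.
- **Restart.** The state in $\vec c$ is accepting, and $\vec c\,'$ contains the initial machine configuration for the input $(\nu,\nu')$. The values $\nu'$ and $f'$ are arbitrary.

Then $\delta$ is a Boolean combination of linear inequations with integer coefficients.

Because of the fuel, every infinite $\delta$-chain contains infinitely many restarts. Between two consecutive restarts, the machine verifies that the newly stored number encodes a child of the previous one. So the chain yields an infinite branch of $T_e$. Conversely, an infinite branch yields an infinite $\delta$-chain if we choose enough fuel at each restart.

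Let $m=2p$. Define $\gamma(g_1,\dots,g_{2p})$ to be the conjunction of $\bigvee_{j\le p}g_j=0$ and
$$g_1=0\ \to\ \Big(g_{p+1}=0\ \land\bigwedge_{j\ne1,\,p+1}g_j\ge1\ \land\ \delta(g_2-1,\dots,g_p-1;\ g_{p+2}-1,\dots,g_{2p}-1)\Big).$$

A $\gamma$-good sequence contains a zero. From there on, zeros occur at distance $p$, and the blocks between them, decreased by 1 in every entry, form an infinite $\delta$-chain. Conversely, an infinite $\delta$-chain $\vec c_0,\vec c_1,\dots$ gives the $\gamma$-good sequence $0,\ \vec c_0+\vec1,\ 0,\ \vec c_1+\vec1,\dots$

Thus $\mathbf L_\gamma$ is non-terminating iff $e\in A$. This loop belongs to class (a), its guard is linear, and its update has degree 3.

*Hardness for (b).* Add a variable $z'$ to $\mathbf L_\gamma$, add $z=z'$ to the guard, and replace the update of $z$ by
$$z\leftarrow v\,z\,(1-z'),\qquad z'\leftarrow v\,z\,(1-z').$$
The resulting loop is self-linear, and its only cyclic dependency is between $z$ and $z'$. Its infinite runs are those of $\mathbf L_\gamma$ with the variable $z$ duplicated. ∎
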